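\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HOLO}{\mathcal H}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\newcommand{\LS}{\limsup_{\abs{\phi(a)}\to1}}
\allowdisplaybreaks

\begin{document}

\title[Essential norms and rigidity on weighted BMOA spaces]{Essential norms and rigidity of weighted composition operators on weighted BMOA spaces}
\author{Claude}
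\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that compactness, weak compactness, complete continuity, strict singularity and \(\ell^\infty\)-singularity are the same property for weighted composition operators on \(\BMOA_v\), for all symbols and all radial, almost increasing weights \(v\), with exactly one exceptional space. The exception is given by \(v(z)=(1-\abs z)^{-1/2}\), for which a weakly compact, noncompact operator is constructed. Two-sided function-theoretic estimates for the norm and the essential norm between two such spaces are also obtained, and the pairs of weights for which they are valid are determined. The results remove the additional assumptions from a theorem of Norrbo and decide the five conjectures that accompany it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Denote by \(\HOLO(\D)\) the space of analytic functions on the unit disk \(\D\), with the topology \(\tau_0\) of locally uniform convergence. A function \(\psi\in\HOLO(\D)\) and an analytic map \(\phi\colon\D\to\D\) determine the weighted composition operator
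\[
W=\psi C_\phi\colon f\mapsto\psi\cdot(f\circ\phi).
\]
The purpose of this paper is to estimate the essential norm of \(W\) on weighted \(\BMOA\) spaces, and to find all weights for which \(W\) is rigid, in the sense that properties such as weak compactness force compactness.

On the unweighted space, Laitila \cite{L} described the bounded and the compact operators \(W\), and Laitila and Lindstr\"om \cite{LL} estimated the essential norm. Rigidity on \(\BMOA\) is due to Laitila, Nieminen, Saksman and Tylli \cite{LNST} for \(C_\phi\), to Laitila, Lindstr\"om and Norrbo \cite{LLN} for \(\psi C_\phi\), and to Shi and Zhu \cite{SZ} for differences of composition operators. The weights \((1-\abs z)^{-c}\), \(0<c<\frac12\), give Lipschitz spaces, for which we refer to \cite{OSZ,MZ,XX}.

The work closest to ours is that of Norrbo \cite{N}. For a class of admissible weights \(v\), he characterized boundedness on \(\BMOA_v\) and \(\VMOA_v\), and obtained rigidity and a compactness criterion on \(\VMOA_v\). On \(\BMOA_v\) his compactness theorem \cite[Theorem 1.2]{N} needs one of two additional hypotheses. The first is that \(W\) leaves \(\VMOA_v\) invariant. The second is that \(C_\phi\) is itself bounded, and that \(\BMOA_v\not\subset H^\infty\) or \(\psi\in\VMOA_v\). He conjectured that these can be omitted \cite[Conjecture 3]{N}.

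We now fix the notation. Let \(m\) and \(dA\) be the normalized arc length on \(\T\) and area on \(\D\). For \(a\in\D\) and \(1\le p<\infty\), put \(\sigma_a(z)=(a-z)/(1-\overline az)\) and
\[
\gamma(f,a,p)=\norm{f\circ\sigma_a-f(a)}_{H^p},\qquad\gamma(f,a)=\gamma(f,a,2).
\]
A positive function \(u\) on \([0,1)\) is almost increasing if \(u(s)\le Cu(r)\) for \(s\le r\), and almost decreasing if \(1/u\) is almost increasing. A \emph{weight} is a positive radial function on \(\D\) that is almost increasing on \([0,1)\). For a weight \(v\), the space \(\BMOA_v\) consists of the \(f\in\HOLO(\D)\) with
\[
\norm f_v=\abs{f(0)}+\norm f_{*,v}<\infty,\qquad\text{where }\ \norm f_{*,v}=\sup_{a\in\D}v(a)\gamma(f,a),
\]
and \(\VMOA_v\) is the closed subspace on which \(v(a)\gamma(f,a)\to0\) as \(\abs a\to1\).

We call \(v\) \emph{reduced} if \(v(0)=1\), \(v(r)\) is nondecreasing and \((1-r)v(r)^2\) is nonincreasing. In this case
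\begin{equation}\label{eq:red}
v(a)^2\le v(b)^2\max\Big\{1,\frac{1-\abs b}{1-\abs a}\Big\},\qquad a,b\in\D.
\end{equation}
This is only a normalization: every space \(\BMOA_v\neq\C\) is given by a reduced weight (Proposition \ref{prop:reduce}). A reduced weight is \emph{critical} if \(v(r)\asymp(1-r)^{-1/2}\); if it is not critical, then \((1-r)v(r)^2\to0\) as \(r\to1\). It is \emph{subcritical} if \((1-r)v(r)^q\) is almost decreasing for some \(q>2\). Every admissible weight of \cite{N} is comparable to a subcritical one. The weight \(((1-r)\ln\frac e{1-r})^{-1/2}\) is neither critical nor subcritical.

Unless otherwise stated, \(v\) and \(w\) are reduced weights, attached to the domain and the target respectively, and \(X\) is any closed subspace of \(\BMOA_v\) containing the polynomials. The main examples are \(\BMOA_v\) and, if \(v\) is not critical, \(\VMOA_v\). Put
\[
L(z)=1+\int_0^{\abs z}\frac{dt}{(1-t)v(t)}.
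\]
It will be seen that \(L\) is bounded if and only if \(\BMOA_v\subset H^\infty\). With \(\phi_a=\sigma_{\phi(a)}\circ\phi\circ\sigma_a\), the two-weight versions of the functions used in \cite{L,N} are
\begin{gather*}
\alpha(a)=\frac{w(a)}{v(\phi(a))}\abs{\psi(a)}\norm{\phi_a}_{H^2},\\
\beta(a)=L(\phi(a))w(a)\gamma(\psi,a),\qquad\beta_1(a)=L(\phi(a))w(a)\gamma(\psi,a,1).
\end{gather*}
The function called \(\beta\) in \cite{N} corresponds to \(\beta_1\). We also set \(k_b=(\sigma_b-b)/v(b)\) for \(b\in\D\). An upper limit as \(\abs{\phi(a)}\to1\) is understood to be \(0\) if \(\norm\phi_\infty<1\). The essential norm \(\norm W_e\) is the distance from \(W\) to the compact operators. Constants implied by \(\lesssim\) and \(\asymp\) depend only on the weights and on fixed exponents.

\subsection{Main results}

The function-theoretic estimates are governed by the condition
\begin{equation}\tag{H}\label{H}
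L\text{ is bounded, or }w\text{ is subcritical.}
\end{equation}

\begin{thm}\label{thm:A}
Assume that \eqref{H} holds or that \(\psi\) is constant. Then \(W\colon X\to\BMOA_w\) is bounded if and only if \(\alpha\) and \(\beta\) are bounded. In that case
\begin{equation}\label{eq:norm}
\norm W\asymp\abs{\psi(0)}L(\phi(0))+\sup_{\D}\alpha+\sup_{\D}\beta
\end{equation}
and
\begin{equation}\label{eq:ess}
\norm W_e\asymp A+B\asymp A'+B\asymp A''+B,
\end{equation}
where
\[
A=\LS\alpha(a),\qquad A'=\LS\norm{Wk_{\phi(a)}}_w,\qquad A''=\limsup_{n\to\infty}\frac{\norm{\psi\phi^n}_w}{v(1-\frac1n)}
\]
and
\[
B=\begin{cases}\LS\beta(a)&\text{if }\BMOA_v\not\subset H^\infty,\\0&\text{if }\BMOA_v\subset H^\infty.\end{cases}
\]
If \(w\) is subcritical, then \(\beta\) may be replaced by \(\beta_1\) throughout.
\end{thm}

In the next theorem \eqref{H} is not assumed. When \(w=v\), its only hypothesis is that \(v\) is not critical.

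\begin{thm}\label{thm:B}
Assume that \(v\) is not critical. If \(v\) is bounded, assume also that \(w\) is subcritical. For a bounded operator \(W\colon X\to\BMOA_w\), the following are equivalent:
\begin{enumerate}
\item compactness,
\item weak compactness,
\item complete continuity,
\item \(c_0\)-singularity,
\item being unconditionally converging,
\item strict singularity,
\item finite strict singularity,
\item for each \(\epsilon>0\) there is \(N\) with \(\norm{Wf}_w\le N\norm f_{H^2}+\epsilon\norm f_v\) for all \(f\in X\).
\end{enumerate}
If \(X=\BMOA_v\), they are also equivalent to
\begin{enumerate}\setcounter{enumi}{8}
\item \(\ell^\infty\)-singularity,
\item having separable range.
\end{enumerate}
Moreover, \(\norm W_e\) is comparable to the distance from \(W\) to each of the classes of operators in {\rm(2)--(7)}, and, if \(X=\BMOA_v\), to those in {\rm(9)} and {\rm(10)}.
\end{thm}

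The third result shows that the range of weights in Theorem \ref{thm:A}, and in Theorem \ref{thm:B} with \(w=v\), cannot be enlarged.

\begin{thm}\label{thm:C}\
\begin{enumerate}
\item[(a)] If \eqref{H} fails, there is a compact \(W\colon\BMOA_v\to\BMOA_w\) with \(\LS\beta(a)=\infty\).
\item[(b)] If \(w\) is not subcritical, there are symbols for which \(\alpha+\beta_1\) is bounded and \(W1\notin\BMOA_w\).
\item[(c)] If \(w=v\) is critical, there is a weakly compact, noncompact \(W\) on \(\BMOA_v\).
\item[(d)] If \(w=v\) is subcritical and \(\BMOA_v\subset H^\infty\), there is a compact \(W\) on \(\BMOA_v\) such that \(C_\phi\) is bounded and \(\LS\beta_1(a)>0\).
\end{enumerate}
\end{thm}

In the setting of \cite{N} this gives a characterization with no side conditions.

\begin{cor}\label{cor:adm}
Let \(w=v\) be admissible, or more generally comparable to a subcritical weight, and let \(W\) be bounded on \(\BMOA_v\). Each of {\rm(1)--(10)} is equivalent to
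\begin{align*}
\LS(\alpha(a)+\beta_1(a))&=0\quad\text{when }\BMOA_v\not\subset H^\infty,\\
\LS\alpha(a)&=0\quad\text{when }\BMOA_v\subset H^\infty.
\end{align*}
In both conditions \(\alpha(a)\) may be replaced by \(\norm{Wk_{\phi(a)}}_v\).
\end{cor}

Thus the operator-theoretic part of \cite[Conjecture 3]{N} is always true. By Theorem \ref{thm:C}(d), its function-theoretic part is true exactly when \(\BMOA_v\not\subset H^\infty\), and otherwise the term \(\beta_1\) has to be deleted. For Lipschitz spaces the disappearance of the corresponding term is already visible in the derivative criteria of \cite{OSZ,MZ}. Corollary \ref{cor:adm} covers all the logarithmic weights \((\ln\frac e{1-\abs z})^c\); the first criterion applies for \(0<c\le1\) and the second for \(c>1\).

For composition operators there is no restriction on the weights.

\begin{cor}\label{cor:comp}
For all reduced \(v,w\), the operator \(C_\phi\colon\BMOA_v\to\BMOA_w\) is bounded if and only if \(w(a)\norm{\phi_a}_{H^2}/v(\phi(a))\) is bounded, and then
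\[
\norm{C_\phi}_e\asymp\LS\frac{w(a)}{v(\phi(a))}\norm{\phi_a}_{H^2}\asymp\limsup_{n\to\infty}\frac{\norm{\phi^n}_w}{v(1-\frac1n)}.
\]
If \(\phi'\in H^\infty\), then \(C_\phi\) is bounded on \(\BMOA_v\) for every weight \(v\), reduced or not.
\end{cor}

The paper is organized in the following way. Section \ref{sec:prelim} contains the reduction of weights, a John--Nirenberg inequality with superharmonic majorants, and the Banach space arguments. The key step is in Section \ref{sec:lemmas}. Since \(\gamma(f,\cdot)^2\) is a Green potential and \(w^{-2}\) is comparable to a superharmonic function, the maximum principle allows one to ignore the points \(a\) with \(\abs{\phi(a)}\le r\). These are the points at which the sufficiency proof in \cite{N} uses its additional hypotheses. Section \ref{sec:ab} relates \(\alpha\) and \(\beta\) to test functions, and the norm and the essential norm are estimated in Section \ref{sec:wco}. The examples behind Theorem \ref{thm:C} are in Section \ref{sec:ex}. Section \ref{sec:proofs} assembles the proofs and returns to the conjectures of \cite{N}.

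\section{Preliminaries}\label{sec:prelim}

We use the classical formulas (see \cite[Chapter VI]{G})
\begin{align}
\gamma(f,a)^2&=\int_\T\abs{f-f(a)}^2P_a\,dm=\int_\T\abs f^2P_a\,dm-\abs{f(a)}^2,\label{eq:garsia}\\
\gamma(f,a)^2&=2\int_\D\abs{f'}^2\ln\frac1{\abs{\sigma_a}}\,dA\asymp\int_\D\abs{f'}^2(1-\abs{\sigma_a}^2)\,dA.\label{eq:LP}
\end{align}
Here \(P_a(\zeta)=(1-\abs a^2)/\abs{\zeta-a}^2\) and \(1-\abs{\sigma_a(z)}^2=(1-\abs a^2)(1-\abs z^2)/\abs{1-\overline az}^2\). The first line holds for \(f\in H^2\) and the second for all \(f\in\HOLO(\D)\). By \eqref{eq:garsia},
\begin{equation}\label{eq:triv}
\gamma(f,a)^2\le\frac{2\norm f_{H^2}^2}{1-\abs a}\qquad\text{and}\qquad\gamma(f,a)^2\le(1-\abs a^2)\norm{f'}_\infty^2.
\end{equation}
For \(0\le r\le s<1\) and \(z\in\D\) we have \(\abs{1-sz}\le2\abs{1-rz}\), so \eqref{eq:LP} gives
\begin{equation}\label{eq:mono}
\frac{\gamma(f,r\zeta)^2}{1-r}\lesssim\frac{\gamma(f,s\zeta)^2}{1-s},\qquad\zeta\in\T.
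\end{equation}

\begin{prop}\label{prop:reduce}
Let \(v\) be any weight. If \((1-r)v(r)^2\) is unbounded, then \(\BMOA_v=\C\). Otherwise there is a reduced weight that defines the same spaces \(\BMOA_v\) and \(\VMOA_v\), with an equivalent norm.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:mono} with \(r=0\). In the other case
\[
\tilde v(r)^2=\sup_{0\le s<1}v(s)^2\min\Big\{1,\frac{1-s}{1-r}\Big\}
\]
is finite and nondecreasing, \((1-r)\tilde v(r)^2\) is nonincreasing, and \(\tilde v\ge v\). Using \(v(s)\lesssim v(r)\) for \(s\le r\), and \eqref{eq:mono} for \(s>r\), we get
\[
\tilde v(r)\gamma(f,r\zeta)\lesssim\sup_{s\ge r}v(s)\gamma(f,s\zeta).
\]
Hence \(\tilde v/\tilde v(0)\) has the required properties.
\end{proof}

An admissible weight in the sense of \cite{N} is comparable to \(v(z)=g(\frac1{1-\abs z})\), where, among other conditions, \(g\) is almost increasing and satisfies \(g(xy)\lesssim g(x)g(y)\) and \(g(x)\lesssim x^{1/q}\) for \(x,y\ge1\) and some \(q>2\). Then \(v(s)/v(r)\lesssim(\frac{1-r}{1-s})^{1/q}\) for \(r\le s\). So \(\tilde v\asymp v\), and \(\tilde v/\tilde v(0)\) is subcritical.

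By a \emph{null sequence} we mean a sequence in the closed unit ball of \(X\) that tends to \(0\) in \(\tau_0\). Let \(K_nf\) be the \(n\)th Fej\'er mean of the Taylor series of \(f\). Note that \(\norm f_{H^2}\le\norm f_v\), and that \(\norm\cdot_v\) is \(\tau_0\)-lower semicontinuous by \eqref{eq:LP} and Fatou's lemma.

\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item[(a)] We have \((1-\abs z^2)\abs{f'(z)}\le\gamma(f,z,1)\), \(\abs{f(z)}\le L(z)\norm f_v\) and
\[
L(z)\le\ln\frac e{1-\abs z}\le v(z)L(z).
\]
\item[(b)] A function analytic on \(\overline\D\) belongs to \(X\), and its Taylor series converges in norm.
\item[(c)] Each \(K_n\) is a contraction on \(X\). The space \(\VMOA_v\) is the closure of the polynomials if \(v\) is not critical, and equals \(\C\) if \(v\) is critical.
\item[(d)] Null sequences tend to \(0\) in \(H^2\) if \(v\) is unbounded, and in \(H^\infty\) if \(L\) is bounded.
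\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \(\abs{F'(0)}\le\norm F_{H^1}\) to \(F=f\circ\sigma_z-f(z)\). Integration along a radius then gives
\begin{equation}\label{eq:radial}
\abs{f(s\zeta)-f(r\zeta)}\le(L(s)-L(r))\norm f_{*,v},\qquad r\le s,\ \zeta\in\T,
\end{equation}
and hence the bound for \(\abs{f(z)}\). The bounds for \(L\) follow from \(1\le v(t)\le v(z)\) for \(t\le\abs z\).

(b) By \eqref{eq:triv}, \(\norm f_{*,v}\le\sqrt2\norm{f'}_\infty\).

(c) Since \(K_nf\) is an average of rotations of \(f\), we have \(\gamma(K_nf,a)\le\sup_{\abs z=\abs a}\gamma(f,z)\). So \(K_n\) is a contraction. If \(f\in\VMOA_v\), it also follows that \(v(a)\gamma(f-K_nf,a)\to0\) as \(\abs a\to1\), uniformly in \(n\). By \eqref{eq:triv}, the same quantity tends to \(0\) locally uniformly as \(n\to\infty\). Thus \(K_nf\to f\) in norm. If \(v\) is not critical, polynomials lie in \(\VMOA_v\) by \eqref{eq:triv}. If \(v\) is critical, use \eqref{eq:mono} with \(r=0\).

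(d) Averaging \eqref{eq:garsia} over \(\abs a=r\) gives \(\norm f_{H^2}^2\le\sup_{\abs z=r}\abs{f(z)}^2+v(r)^{-2}\norm f_v^2\), which proves the first claim. The second follows from \eqref{eq:radial}.
\end{proof}

\subsection{A John--Nirenberg inequality with superharmonic majorants}

Let \(u\) be a weight and \(q>0\), and suppose that \((1-r)u(r)^q\) is almost decreasing. Define
\[
\Omega_{u,q}(z)=\inf_{0\le s<1}u(s)^{-q}\Big(1+\frac{1-\abs z}{1-s}\Big).
\]
This is an infimum of positive concave functions on \(\D\). It is therefore concave, and hence continuous and superharmonic. Taking \(s=\abs z\) for the upper bounds, and treating \(s\le\abs z\) and \(s>\abs z\) separately for the lower bounds, we find
\begin{equation}\label{eq:Omega}
\Omega_{u,q}\asymp u^{-q},\qquad\text{and}\qquad w^{-2}\le\Omega_{w,2}\le2w^{-2}\quad\text{for reduced }w.
\end{equation}

The next proof is the usual stopping time proof of the John--Nirenberg inequality for continuous martingales, with one more stopping time to control the majorant. For the facts about Brownian motion, see \cite{D}.

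\begin{prop}\label{prop:JN}
Let \(1\le p<q\), and let \(\Omega\) be positive, continuous and superharmonic on \(\D\). If \(f\in H^1\) and \(\gamma(f,z,1)\le\Omega(z)^{1/q}\) for all \(z\in\D\), then \(\gamma(f,a,p)\le C_{p,q}\,\Omega(a)^{1/q}\) for all \(a\in\D\).
\end{prop}

\begin{proof}
We may assume that \(\Omega(a)=1\). Let \((Z_t)\) be Brownian motion started at \(a\) and stopped at its exit time \(\vartheta\) from \(\D\). Then \(Z_\vartheta\) has law \(P_a\,dm\), and \(M_t=f(Z_t)\) is a continuous, uniformly integrable martingale, where \(f(Z_\vartheta)\) is the nontangential boundary value.

Fix \(\lambda>1\), and let \(\tau\) be the first time at which \(\Omega(Z_t)\ge\lambda^q\), with \(\tau=\vartheta\) if there is none. The maximal inequality for positive supermartingales gives \(\Prob(\tau<\vartheta)\le\lambda^{-q}\). Put \(\rho_0=0\), and let \(\rho_{j+1}\) be the first time after \(\rho_j\) at which \(\abs{M_t-M_{\rho_j}}=2\lambda\), or \(\vartheta\) if there is none. On \(\{\rho_j<\tau\}\) we have \(\gamma(f,Z_{\rho_j},1)\le\lambda\). By the strong Markov property and Doob's weak type inequality, on this event the conditional probability of \(\rho_{j+1}<\vartheta\), given the past up to \(\rho_j\), is at most \(\frac12\). Hence \(\Prob(\rho_k<\tau)\le2^{-k}\) for all \(k\). If \(\rho_k=\vartheta\), then \(\abs{M_\vartheta-f(a)}\le2k\lambda\). Therefore
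\[
\Prob\big(\abs{M_\vartheta-f(a)}>2k\lambda\big)\le2^{-k}+\lambda^{-q}.
\]
For each \(k\ge1\) choose \(\lambda=2^{k/q}\). It follows that
\[
\gamma(f,a,p)^p=\mathbb E\abs{M_\vartheta-f(a)}^p\le\sum_{k\ge0}\big(2(k+1)2^{(k+1)/q}\big)^p\,2^{1-k}<\infty.\qedhere
\]
\end{proof}

A constant \(\Omega\) gives the classical estimate
\begin{equation}\label{eq:JN0}
\gamma(f,a,p)\lesssim\norm f_{*,v},\qquad1\le p<\infty.
\end{equation}
If \(w\) is subcritical with exponent \(q\), a multiple of \(\Omega_{w,q}\) gives
\begin{equation}\label{eq:JN1}
w(a)\gamma(f,a,p)\lesssim\sup_{z\in\D}w(z)\gamma(f,z,1),\qquad1\le p<q.
\end{equation}
This is also known; see \cite[Proposition 2.3]{N}, where it is attributed to Dyakonov. Nonradial majorants are used in Proposition \ref{prop:betas}.

\subsection{Banach space tools}

An operator \emph{fixes a copy} of a Banach space \(E\) if it is bounded below on a subspace isomorphic to \(E\); otherwise it is \emph{\(E\)-singular}. The other terms in Theorem \ref{thm:B} have their usual meaning. It is standard that each of the properties (2)--(7) follows from compactness and implies \(c_0\)-singularity; see \cite[Sections 2.2 and 7]{N}.

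We need Rosenthal's theorem \cite{R} in the following form. Let \(E=c_0\) or \(E=\ell^\infty\), and let a bounded operator from \(E\) to a Banach space map the standard unit vectors to vectors whose norms are bounded away from zero. Then there is an infinite set \(M\subset\mathbb N\) such that the operator is bounded below on the elements of \(E\) supported in \(M\).

In this subsection \(T\) is a \(\tau_0\)-continuous linear operator on \(\HOLO(\D)\) that maps \(X\) boundedly into \(\BMOA_w\). Define
\[
\nu(T)=\sup\Big\{\limsup_n\norm{Tf_n}_w:(f_n)\text{ is a null sequence}\Big\},
\]
and let \(\nu_2(T)\le\nu(T)\) be the same supremum over null sequences with \(\norm{f_n}_{H^2}\to0\).

\begin{lem}\label{lem:nu}
It holds that \(\frac12\nu(T)\le\norm T_e\le\limsup_n\norm{T-TK_n}\le2\nu(T)\).
\end{lem}

\begin{proof}
Let \((f_n)\) be a null sequence and let \(K\) be compact. Pass to a subsequence along which \(\norm{Tf_n}_w\) tends to its upper limit and \((Kf_n)\) converges. By lower semicontinuity,
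\[
\norm{Tf_n}_w\le\liminf_j\norm{T(f_n-f_j)}_w\le2\norm{T-K}+\lim_j\norm{Kf_n-Kf_j}_w.
\]
Letting \(n\to\infty\) gives the first inequality. The second holds because \(K_n\) has finite rank. Finally, if \(f_n\in X\) and \(\norm{f_n}_v\le1\), then the \(k\)th Taylor coefficient of \(f_n-K_nf_n\) has modulus at most \(k/(n+1)\). So \(\frac12(f_n-K_nf_n)\) is a null sequence, which gives the third inequality.
\end{proof}

The sliding hump in the next proof is of the kind used in \cite{LNST,P,N}.

\begin{lem}\label{lem:hump}
Assume that \(v\) is not critical, and let \(S\colon X\to\BMOA_w\) be bounded. If \(S\) is \(c_0\)-singular, or if \(X=\BMOA_v\) and \(S\) is \(\ell^\infty\)-singular, then \(\nu_2(T)\le\norm{T-S}\).
\end{lem}

\begin{proof}
Suppose that \(\nu_2(T)>\lambda>\norm{T-S}\). There is a null sequence with \(\norm{f_n}_{H^2}\to0\) and \(\norm{Tf_n}_w>\lambda\). Since \(\norm{Tf_n}_w\le\liminf_j\norm{TK_jf_n}_w\), we may assume that the \(f_n\) are polynomials. Then \(v(a)\gamma(f_n,a)\) tends to \(0\) as \(\abs a\to1\) for each \(n\), and locally uniformly as \(n\to\infty\), by \eqref{eq:triv}. Choosing terms and radii alternately, we obtain a subsequence, again denoted \((f_n)\), and \(R_1<R_2<\dots<1\) such that \(\norm{f_n}_{H^2}\le2^{-n}\) and
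\[
v(a)\gamma(f_n,a)\le2^{-n}\quad\text{unless }R_n<\abs a\le R_{n+1}.
\]
Thus \(\sum_nv(a)\gamma(f_n,a)\le2\) for all \(a\), and \(J(t_n)=\sum_nt_nf_n\) defines a bounded operator \(\ell^\infty\to\BMOA_v\) with \(J(c_0)\subset X\).

As \(\norm{Sf_n}_w\ge\lambda-\norm{T-S}>0\), Rosenthal's theorem shows that \(SJ\) is bounded below on a copy \(E\) of \(c_0\), or of \(\ell^\infty\) in the second case. Then \(J\) is an isomorphism on \(E\) and \(S\) is bounded below on \(J(E)\), a contradiction.
\end{proof}

\section{Localization and dyadic lemmas}\label{sec:lemmas}

The first lemma is an instance of the domination principle of potential theory.

\begin{lem}\label{lem:dom}
If \(F\in\BMOA_w\) and \(U\subset\D\) is open, then for every \(a\in\D\),
\[
2\int_U\abs{F'}^2\ln\frac1{\abs{\sigma_a}}\,dA\le\frac2{w(a)^2}\,\sup_{z\in U}w(z)^2\gamma(F,z)^2.
\]
\end{lem}

\begin{proof}
Let \(M\) be the supremum on the right, let \(K\subset U\) be compact, and put
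\[
G(a)=2\int_K\abs{F'}^2\ln\frac1{\abs{\sigma_a}}\,dA.
\]
This is the Green potential of a bounded density with compact support. So \(G\) is continuous on \(\D\), harmonic on \(\D\setminus K\), and tends to \(0\) at \(\T\). On \(K\), formulas \eqref{eq:LP} and \eqref{eq:Omega} give
\[
G\le\gamma(F,\cdot)^2\le Mw^{-2}\le M\Omega_{w,2}.
\]
The function \(M\Omega_{w,2}-G\) is thus superharmonic on \(\D\setminus K\), with nonnegative lower limits at the boundary of this set. By the minimum principle, \(G\le M\Omega_{w,2}\le2Mw^{-2}\) on all of \(\D\). Now let \(K\) exhaust \(U\).
\end{proof}

\begin{cor}\label{cor:local}
Assume that \(\psi,\psi\phi\in\BMOA_w\). For every null sequence \((f_n)\) and every \(0<r<1\),
\[
\limsup_n\norm{Wf_n}_w\le\sqrt2\,\limsup_n\sup_{\abs{\phi(a)}>r}w(a)\gamma(Wf_n,a),
\]
where \(W\) is assumed to map \(X\) into \(\BMOA_w\), and an empty supremum is \(0\).
\end{cor}

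\begin{proof}
We have
\begin{equation}\label{eq:deriv}
(Wf)'=\psi'\cdot(f\circ\phi-\phi\cdot f'\circ\phi)+(\psi\phi)'\cdot f'\circ\phi.
\end{equation}
Outside \(U=\{\abs\phi>r\}\), therefore, \(\abs{(Wf_n)'}^2\le\epsilon_n(\abs{\psi'}^2+\abs{(\psi\phi)'}^2)\) with \(\epsilon_n\to0\). Split the first integral in \eqref{eq:LP} over \(U\) and \(\D\setminus U\). Lemma \ref{lem:dom} gives
\[
\norm{Wf_n}_{*,w}^2\le2\sup_{a\in U}w(a)^2\gamma(Wf_n,a)^2+\epsilon_n\big(\norm\psi_{*,w}^2+\norm{\psi\phi}_{*,w}^2\big).
\]
Since also \(Wf_n(0)\to0\), the claim follows.
\end{proof}

The test functions and the examples are estimated by a dyadic decomposition around the point \(1\). For integers \(j,k\ge0\), put
\[
r_k=1-2^{-k},\quad v_k=v(r_k),\quad w_k=w(r_k),\quad D_j=\{z\in\D:2^{-j}\le\abs{1-z}<2^{1-j}\}.
\]
The sets \(D_j\) partition \(\D\), and \(r_j\in D_j\). By \eqref{eq:red}, \(v_n\le2^{\abs{n-k}/2}v_k\), and likewise for \(w\). If \(r_n\le\abs a<r_{n+1}\), then \(v(a)\asymp v_n\) and \(L(a)\asymp\sum_{k\le n}1/v_k\).

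\begin{lem}\label{lem:dyadic}
Let \(f\in\HOLO(\D)\) satisfy \(\abs{f'}\le2^jd_j\) on \(D_j\) for all \(j\). Then
\[
\gamma(f,a)^2\lesssim\sum_jd_j^2\,2^{-\abs{j-n}}\qquad\text{for }r_n\le\abs a<r_{n+1}.
\]
In particular, \(\norm f_{*,w}^2\lesssim\sum_jw_j^2d_j^2\).
\end{lem}

\begin{proof}
By \eqref{eq:LP} it is enough to show that \(\int_{D_j}(1-\abs{\sigma_a}^2)\,dA\lesssim4^{-j}2^{-\abs{j-n}}\). The area of \(D_j\) is \(\lesssim4^{-j}\). For \(j\ge n\), use
\[
1-\abs{\sigma_a(z)}^2\le4\frac{1-\abs z}{1-\abs a}\lesssim2^{n-j},\qquad z\in D_j.
\]
For \(j<n\), use \(1-\abs{\sigma_a(z)}^2\le4(1-\abs a)/\abs{z-a}\) and \(\int_{D_j}\abs{z-a}^{-1}dA(z)\lesssim2^{-j}\). The last claim follows from \(w_n^22^{-\abs{j-n}}\le w_j^2\).
\end{proof}

Our building blocks are the functions
\[
e_k(z)=\frac1{1+2^k(1-z)},\qquad k\ge0.
\]
They are analytic on \(\overline\D\), and \(\norm{e_k}_{H^2}^2=(1+2^{k+1})^{-1}\). Since \(\operatorname{Re}(1-z)>0\) on \(\D\), each of \(e_k\), \(1-e_k\) and \(1-2e_k\) has modulus at most \(1\), and
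\begin{equation}\label{eq:ek}
\abs{e_k}\le2^{j-k},\qquad\abs{1-e_k}\le2^{k-j+1},\qquad\abs{e_k'}\le2^j2^{-\abs{j-k}}\qquad\text{on }D_j.
\end{equation}

\section{Test functions for \texorpdfstring{\(\alpha\) and \(\beta\)}{alpha and beta}}\label{sec:ab}

\subsection{The function \texorpdfstring{\(\alpha\)}{alpha}}

Here we use the functions \(k_b=(\sigma_b-b)/v(b)\) from \cite{N}, and the monomials.

\begin{lem}\label{lem:alpha}
We have \(\norm{k_b}_v\le2\), \(\norm{k_b}_{H^2}^2\le1-\abs b^2\), and \(\norm{z^n}_v\le\sqrt2\,v(1-\frac1n)\) for \(n\ge1\). Moreover,
\begin{equation}\label{eq:alpha}
\alpha(a)\le\norm{Wk_{\phi(a)}}_w+\frac{2w(a)\gamma(\psi,a)}{v(\phi(a))}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:garsia},
\[
\gamma(\sigma_b,a)^2=1-\abs{\sigma_b(a)}^2\le\min\Big\{1,4\frac{1-\abs a}{1-\abs b}\Big\},\qquad\gamma(z^n,a)^2\le\min\{1,2n(1-\abs a)\}.
\]
Together with \eqref{eq:red} these give the norm estimates. With \(b=\phi(a)\),
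\[
(Wk_b)\circ\sigma_a-Wk_b(a)=\frac{\psi(a)\phi_a}{v(b)}+(\psi\circ\sigma_a-\psi(a))\cdot k_b\circ\phi\circ\sigma_a.
\]
Since \(\norm{k_b}_\infty\le2/v(b)\), this proves \eqref{eq:alpha}.
\end{proof}

\subsection{The function \texorpdfstring{\(\beta\)}{beta}}

In \cite{N} the test functions for \(\beta\) are built from an analytic extension of the weight. The following construction works for every reduced weight.

\begin{lem}\label{lem:beta}
For each \(b\in\D\) there is a function \(g_b\), analytic on \(\overline\D\), such that \(\norm{g_b}_v\lesssim1\) and \(g_b(b)\gtrsim L(b)\). If \(L\) is unbounded, then \(\norm{g_b}_{H^2}\to0\) as \(\abs b\to1\).
\end{lem}

\begin{proof}
Put \(c_0=1\) and \(c_k=(v_k^{-2}-\frac12v_{k-1}^{-2})^{1/2}\) for \(k\ge1\); the radicand is nonnegative by \eqref{eq:red}. Then
\begin{equation}\label{eq:ck}
\frac1{v_k}-\frac1{\sqrt2\,v_{k-1}}\le c_k\le\frac1{v_k}\le1,\qquad k\ge1.
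\end{equation}
The sum \(\sum_{k\le n}c_k^22^{k-n}\) telescopes to \(v_n^{-2}\), and \(c_k\le1/v_n\) for \(k>n\). Hence
\begin{equation}\label{eq:tele}
\sum_{k\ge0}c_k^22^{-\abs{k-n}}\le2v_n^{-2}.
\end{equation}

By rotation we may assume that \(r_N\le b<r_{N+1}\). By \eqref{eq:ck}, \(\Lambda=\sum_{k\le N}c_k\) satisfies \(\Lambda\le N+1\) and \(\Lambda\asymp\sum_{k\le N}1/v_k\asymp L(b)\). Let \(M=\lfloor\Lambda/2\rfloor\) and
\[
g_b=\sum_{k=M}^Nc_ke_k.
\]
We have \(\sum_{k<M}c_k\le\Lambda/2\), and \(e_k(b)\ge\frac12\) for \(k\le N\). So \(g_b(b)\ge\Lambda/4\). Also \(\abs{g_b(0)}\le\norm{g_b}_{H^2}\lesssim2^{-M/2}\), which proves the last assertion.

By \eqref{eq:ek}, Lemma \ref{lem:dyadic} applies with \(d_j=\sum_kc_k2^{-\abs{j-k}}\). The Cauchy--Schwarz inequality gives \(d_j^2\lesssim\sum_kc_k^22^{-3\abs{j-k}/2}\). Since \(\abs{j-k}+\abs{j-n}\ge\abs{k-n}\), we obtain for \(r_n\le\abs a<r_{n+1}\)
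\[
\gamma(g_b,a)^2\lesssim\sum_kc_k^22^{-\abs{k-n}}\sum_j2^{-\abs{j-k}/2}\lesssim v_n^{-2},
\]
by \eqref{eq:tele}. Thus \(\norm{g_b}_v\lesssim1\).
\end{proof}

By Lemmas \ref{lem:basic}(a) and \ref{lem:beta}, evaluation at \(b\) has norm comparable to \(L(b)\) on \(X\). The uniform boundedness principle then shows that \(\BMOA_v\subset H^\infty\) if and only if \(L\) is bounded.

Clearly \(\beta_1\le\beta\). We next prove a converse.

\begin{prop}\label{prop:betas}
Let \(w\) be subcritical. Then \(\sup_\D\beta\lesssim\sup_\D\beta_1\). If \(\psi\in\BMOA_w\), then also
\[
\LS\beta(a)\lesssim\LS\beta_1(a).
\]
\end{prop}

\begin{proof}
Let \(q>2\) be an exponent for \(w\), and choose \(s<\infty\) so that \(\frac1{q_0}:=\frac1q+\frac1s<\frac12\). Let \(\Theta\) be positive, continuous and superharmonic on \(\D\). Then so is \(\Theta\circ\phi\), and by H\"older's inequality so is the geometric mean \(\Omega=\Omega_{w,q}^{q_0/q}(\Theta\circ\phi)^{q_0/s}\). Since \(\Omega^{1/q_0}\asymp w^{-1}(\Theta\circ\phi)^{1/s}\), Proposition \ref{prop:JN} gives
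\begin{equation}\label{eq:impl}
w\,\gamma(\psi,\cdot,1)\le(\Theta\circ\phi)^{1/s}\text{ on }\D\quad\Longrightarrow\quad w\,\gamma(\psi,\cdot)\lesssim(\Theta\circ\phi)^{1/s}\text{ on }\D,
\end{equation}
with a constant independent of \(\Theta\).

For \(r\le r'\) we have \(L(r')\le L(r)(1+\ln\frac{1-r}{1-r'})\). Hence \((1-r)L(r)^s\) is almost decreasing, and \(\Omega_{L,s}\asymp L^{-s}\). Fix \(C\) with \(C\Omega_{L,s}\ge L^{-s}\). The first claim follows from \eqref{eq:impl} with \(\Theta=C\eta^s\Omega_{L,s}\), for any \(\eta>\sup_\D\beta_1\).

For the second, let \(\eta>\LS\beta_1(a)\), and choose \(r<1\) such that \(\beta_1(a)\le\eta\) when \(\abs{\phi(a)}>r\). The hypothesis of \eqref{eq:impl} holds for
\[
\Theta(z)=C\eta^s\Omega_{L,s}(z)+\norm\psi_{*,w}^s\frac{1-\abs z}{1-r}.
\]
Therefore
\[
\beta(a)\lesssim\eta+\norm\psi_{*,w}\,L(\phi(a))\Big(\frac{1-\abs{\phi(a)}}{1-r}\Big)^{1/s}.
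\]
The last term tends to \(0\) as \(\abs{\phi(a)}\to1\), by Lemma \ref{lem:basic}(a).
\end{proof}

\section{Weighted composition operators from \texorpdfstring{\(\BMOA_v\) to \(\BMOA_w\)}{BMOAv to BMOAw}}\label{sec:wco}

We use the following form of Littlewood's inequality \cite[Proposition 2.1]{L}. There is an absolute constant \(C\) such that \(\norm{F\circ u}_{H^2}\le C\norm F_{H^2}\norm u_{H^2}\) whenever \(F\in H^2\), \(u\) is an analytic self-map of \(\D\), and \(F(0)=u(0)=0\). With \(F=f\circ\sigma_{\phi(a)}-f(\phi(a))\) and \(u=\phi_a\), it gives
\[
w(a)\abs{\psi(a)}\gamma(f\circ\phi,a)\le C\alpha(a)\norm f_v.
\]
Let \(\psi\in\BMOA_w\). As in \cite{L,N}, put \(\Psi=\psi\circ\sigma_a-\psi(a)\) and \(\Phi=f\circ\phi\circ\sigma_a-f(\phi(a))\), and write
\[
(Wf)\circ\sigma_a-Wf(a)=f(\phi(a))\Psi+\psi(a)\Phi+\Psi\Phi.
\]
With \(R(f,a)=w(a)\norm{\Psi\Phi}_{H^2}\), this yields the two inequalities
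\begin{align}
w(a)\gamma(Wf,a)&\le\abs{f(\phi(a))}w(a)\gamma(\psi,a)+C\alpha(a)\norm f_v+R(f,a),\label{eq:up}\\
\abs{f(\phi(a))}w(a)\gamma(\psi,a)&\le w(a)\gamma(Wf,a)+C\alpha(a)\norm f_v+R(f,a).\label{eq:down}
\end{align}

\begin{lem}\label{lem:R}
Let \(\psi\in\BMOA_w\), and assume that \eqref{H} holds or that \(\psi\) is constant. Put \(R(a)=\sup_{\norm f_v\le1}R(f,a)\). Then \(R(a)\lesssim\norm\psi_{*,w}\). If in addition \(L\) is unbounded and \(\beta\) is bounded, then \(R(a)\to0\) as \(\abs{\phi(a)}\to1\).
\end{lem}

\begin{proof}
If \(\psi\) is constant, then \(R=0\). If \(L\) is bounded, use
\begin{equation}\label{eq:Rinf}
R(f,a)\le2\norm f_\infty\norm\psi_{*,w}.
\end{equation}
Now let \(w\) be subcritical with exponent \(q\). Choose \(2<p<p_1<q\), and define \(s<\infty\) and \(0<\theta<1\) by \(\frac12=\frac1p+\frac1s\) and \(\frac1p=\frac\theta2+\frac{1-\theta}{p_1}\). By Littlewood's subordination principle and \eqref{eq:JN0}, \(\norm\Phi_{H^s}\le\gamma(f,\phi(a),s)\lesssim\norm f_v\). Two applications of H\"older's inequality and \eqref{eq:JN1} give
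\[
R(a)\lesssim w(a)\gamma(\psi,a)^\theta\gamma(\psi,a,p_1)^{1-\theta}\lesssim\big(w(a)\gamma(\psi,a)\big)^\theta\norm\psi_{*,w}^{1-\theta}.
\]
Both claims follow, since \(w(a)\gamma(\psi,a)=\beta(a)/L(\phi(a))\).
\end{proof}

\begin{thm}[Boundedness]\label{thm:bdd}
Assume that \eqref{H} holds or that \(\psi\) is constant. Then \(W\colon X\to\BMOA_w\) is bounded if and only if \(\alpha\) and \(\beta\) are bounded, and \eqref{eq:norm} holds.
\end{thm}

\begin{proof}
Suppose that \(\alpha\) and \(\beta\) are bounded. Then \(\norm\psi_{*,w}\le\sup_\D\beta\). The upper estimate follows from \eqref{eq:up}, Lemma \ref{lem:R} and the bound \(\abs f\le L\norm f_v\), which also controls \(Wf(0)\).

Conversely, let \(W\) be bounded. The functions \(1\), \(k_b\) and \(g_b\) lie in \(X\). We have \(\norm\psi_w\le\norm W\), so \eqref{eq:alpha} gives \(\alpha\le4\norm W\). Taking \(f=g_{\phi(a)}\) in \eqref{eq:down} gives
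\begin{equation}\label{eq:betalow}
\beta(a)\lesssim\norm{Wg_{\phi(a)}}_w+\alpha(a)+R(a),
\end{equation}
and hence \(\beta\lesssim\norm W\). Finally, \(\abs{\psi(0)}L(\phi(0))\lesssim\abs{Wg_{\phi(0)}(0)}\lesssim\norm W\).
\end{proof}

\begin{thm}[Essential norm]\label{thm:ess}
Assume that \eqref{H} holds or that \(\psi\) is constant, and let \(W\colon X\to\BMOA_w\) be bounded. With the notation of Theorem \ref{thm:A},
\[
\nu(W)\lesssim A+B\le A'+B\lesssim\nu_2(W)\qquad\text{and}\qquad A'\le4A''\le4\sqrt2\,\nu(W).
\]
\end{thm}

\begin{proof}
The functions \(\psi=W1\) and \(\psi\phi=Wz\) belong to \(\BMOA_w\), and \(\alpha,\beta\) are bounded. Let \((f_n)\) be a null sequence and \(0<r<1\). If \(L\) is unbounded, Corollary \ref{cor:local} and \eqref{eq:up} give
\[
\limsup_n\norm{Wf_n}_w\lesssim\sup_{\abs{\phi(a)}>r}\big(\alpha(a)+\beta(a)+R(a)\big).
\]
If \(L\) is bounded, then \(\norm{f_n}_\infty\to0\) by Lemma \ref{lem:basic}(d). By \eqref{eq:Rinf}, the first and third terms on the right of \eqref{eq:up} then tend to \(0\) uniformly in \(a\), so
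\[
\limsup_n\norm{Wf_n}_w\lesssim\sup_{\abs{\phi(a)}>r}\alpha(a).
\]
Letting \(r\to1\) and using Lemma \ref{lem:R}, we get \(\nu(W)\lesssim A+B\) in both cases.

The last term in \eqref{eq:alpha} equals \(2\beta(a)/(vL)(\phi(a))\). It tends to \(0\) as \(\abs{\phi(a)}\to1\), by Lemma \ref{lem:basic}(a). Thus \(A\le A'\), and \(A'\le2\nu_2(W)\) by Lemma \ref{lem:alpha}. If \(L\) is unbounded, then \eqref{eq:betalow} and Lemmas \ref{lem:beta} and \ref{lem:R} give \(B\lesssim\nu_2(W)+A\lesssim\nu_2(W)\). If \(L\) is bounded, then \(B=0\). This proves the first chain.

By Lemma \ref{lem:alpha}, \(A''\le\sqrt2\,\nu(W)\). For the remaining inequality we expand the test function in a power series, as is done for \(v=1\) in \cite{WZZ,LL}. We have \(\sigma_b-b=-(1-\abs b^2)\sum_{n\ge1}\overline b^{\,n-1}z^n\), with convergence in \(X\). By \eqref{eq:red},
\[
\norm{Wk_b}_w\le\sum_{n\ge1}(1-\abs b^2)\abs b^{n-1}\Big(1+\sqrt{n(1-\abs b)}\Big)\,\frac{\norm{\psi\phi^n}_w}{v(1-\frac1n)}.
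\]
The coefficients of the quotients have sum at most \(4\), by the Cauchy--Schwarz inequality, and each of them tends to \(0\) as \(\abs b\to1\). Hence \(A'\le4A''\).
\end{proof}

\begin{cor}\label{cor:VMOA}
Assume that \(v\) is not critical and that \(W\colon\VMOA_v\to\BMOA_w\) is bounded. Then \(W(\VMOA_v)\subset\VMOA_w\) if and only if \(\psi,\psi\phi\in\VMOA_w\). In that case the essential norms for the targets \(\VMOA_w\) and \(\BMOA_w\) are comparable.
\end{cor}

\begin{proof}
Necessity is clear. If \(\psi,\psi\phi\in\VMOA_w\), then \eqref{eq:deriv} and \eqref{eq:LP} show that \(W\) maps the polynomials, and hence their closure, into \(\VMOA_w\). The last claim follows from Lemma \ref{lem:nu}, because \(WK_n\) then takes values in \(\VMOA_w\).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[Symbols with bounded derivative]\label{ex:lip}
Let \(w=v\), \(\psi=1\) and \(\phi'\in H^\infty\). Put \(b=\phi(a)\) and \(\lambda=\norm{\phi'}_\infty/(1-\abs b)\). For \(\zeta\in\T\) we have \(\abs{\sigma_b(\phi(\zeta))}\le\min\{1,\lambda\abs{\zeta-a}\}\). Since \(m\{\zeta:\abs{\zeta-a}<t\}\lesssim t\),
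\[
\norm{\phi_a}_{H^2}^2\le(1-\abs a^2)\int_\T\min\{\abs{\zeta-a}^{-2},\lambda^2\}\,dm(\zeta)\lesssim\norm{\phi'}_\infty\frac{1-\abs a}{1-\abs b}.
\]
As also \(\norm{\phi_a}_{H^2}\le1\), inequality \eqref{eq:red} gives \(\alpha^2\lesssim1+\norm{\phi'}_\infty\). By Theorem \ref{thm:bdd}, \(C_\phi\) is bounded on \(\BMOA_v\).
\end{ex}

For the next examples put \(\eta_n=2^n/w_n^2\). This sequence is nondecreasing. If \(w\) is not subcritical, then
\begin{equation}\label{eq:flat}
\text{for each }i\ge1\text{ there are arbitrarily large }n\text{ with }\eta_{n+i}\le2\eta_n.
\end{equation}
Indeed, if \eqref{eq:flat} fails for some \(i\), which we may take \(\ge2\), then \(\eta_l/\eta_n\gtrsim2^{(l-n)/i}\) for \(l\ge n\). This means that \((w_l/w_n)^q\lesssim2^{l-n}\) with \(q=2i/(i-1)>2\), so \(w\) is subcritical.

\begin{lem}\label{lem:h}
The function \(h=\sum_{k\ge0}e_k/w_k\in H^2\) satisfies
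\[
\sup_{a\in\D}w(a)\gamma(h,a,1)<\infty\qquad\text{and}\qquad w_k\gamma(h,r_k,1)\ge\tfrac14\quad(k\ge0).
\]
It belongs to \(\BMOA_w\) if and only if \(w\) is subcritical.
\end{lem}

\begin{proof}
With \(b=2^k/(1+2^k)\) we have \(e_k=(1-b\sigma_b)/(1+b)\). Let \(r_n\le\abs a<r_{n+1}\) and \(c=\abs{\sigma_b(a)}\), so that \(1-c^2\lesssim2^{-\abs{k-n}}\). Then
\[
\gamma(e_k,a,1)\le\gamma(\sigma_b,a,1)=(1-c^2)\int_\T\frac{dm(\zeta)}{\abs{1-c\zeta}}\lesssim(1-c^2)^{3/4}\lesssim2^{-3\abs{k-n}/4}.
\]
Since \(w_n/w_k\le2^{\abs{k-n}/2}\), summation gives the first estimate. All the \(e_k'\) are positive on \([0,1)\), so \(h'(r_k)\ge e_k'(r_k)/w_k=2^{k-2}/w_k\). Lemma \ref{lem:basic}(a) now gives the second.

If \(w\) is subcritical, then \(h\in\BMOA_w\) by \eqref{eq:JN1}. For the converse, consider the disjoint disks \(\Delta_k=\{\abs{z-r_k}<2^{-k-2}\}\). By subharmonicity, \(\int_{\Delta_k}\abs{h'}^2dA\gtrsim w_k^{-2}\). For \(k\le n\) we have \(1-\abs{\sigma_{r_n}}^2\asymp2^{k-n}\) on \(\Delta_k\). So \eqref{eq:LP} gives
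\[
w_n^2\gamma(h,r_n)^2\gtrsim\sum_{k\le n}\eta_k/\eta_n,
\]
which is unbounded under \eqref{eq:flat}.
\end{proof}

\begin{ex}[A compact operator for which \(\beta_1\) does not vanish]\label{ex:conj}
Let \(w=v\) be subcritical and \(L\) bounded. Then \(\sum1/v_k<\infty\), so the function \(h\in\BMOA_v\) of Lemma \ref{lem:h} is continuous on \(\overline\D\). Put
\[
\psi=h-h(1),\qquad\phi(z)=\frac{1+z}2.
\]
By Example \ref{ex:lip}, \(C_\phi\) is bounded and \(\alpha(a)\lesssim\abs{\psi(a)}\). Also \(\beta\lesssim\norm h_{*,v}\), so \(W\) is bounded. Since \(\abs{\phi(a)}\to1\) forces \(a\to1\), we have \(A=0\). By Theorem \ref{thm:ess} and Lemma \ref{lem:nu}, \(W\) is compact. However, \(\phi(r_k)\to1\) and \(\beta_1(r_k)\ge\frac14\).
\end{ex}

\begin{ex}[A compact operator for which \(\beta\) is unbounded]\label{ex:H}
Assume that \eqref{H} fails. By \eqref{eq:flat} there are integers \(n_i\), \(i\ge1\), with \(n_{i+1}>n_i+2i\) and \(\eta_{n_i+i}\le2\eta_{n_i}\). Let \(s_k=1\) if \(n_i<k\le n_i+i\) for some \(i\), let \(s_k=-1\) if \(n_i+i<k\le n_i+2i\) for some \(i\), and let \(s_k=0\) otherwise. The partial sums \(\Sigma_j=\sum_{k\le j}s_k\) satisfy
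\[
\Sigma_{n_i+i}=i\qquad\text{and}\qquad0\le\Sigma_j\le\abs{j-n_i}\qquad\text{for all }i,j.
\]
Put \(u=\sum_ks_ke_k\) and \(\phi=\tanh(u/20)\). By \eqref{eq:ek}, \(\abs{u-\Sigma_j}\le5\) and \(\abs{u'}\le3\cdot2^j\) on \(D_j\). From the identity
\[
1-\abs{\tanh(x+\mathrm iy)}^2=\frac{\cos2y}{\abs{\cosh(x+\mathrm iy)}^2},
\]
used with \(\abs y\le\frac14\), we see that \(\phi\) maps \(\D\) into \(\D\) and that
\[
1-\abs\phi^2\asymp e^{-\Sigma_j/10},\qquad\frac{\abs{\phi'}}{1-\abs\phi^2}\lesssim2^j\qquad\text{on }D_j.
\]
If \(\norm f_v\le1\), Lemma \ref{lem:basic}(a) therefore gives \(\abs{f\circ\phi}\lesssim1+\Sigma_j\) and \(\abs{(f\circ\phi)'}\lesssim2^j\) on \(D_j\).

Let \(\psi_i=e_{n_i}(1-e_{n_i})/w_{n_i}\). By \eqref{eq:ek}, \(\abs{\psi_i}+2^{-j}\abs{\psi_i'}\lesssim2^{-\abs{j-n_i}}/w_{n_i}\) on \(D_j\). Hence \(d_j(f)=2^{-j}\sup_{D_j}\abs{(\psi_i\cdot f\circ\phi)'}\) satisfies
\[
w_jd_j(f)\lesssim(1+\abs{j-n_i})\,2^{-\abs{j-n_i}/2}.
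\]
Lemma \ref{lem:dyadic} shows that the operators \(\psi_iC_\phi\colon\BMOA_v\to\BMOA_w\) are uniformly bounded. Each \(\phi(D_j)\) is relatively compact in \(\D\), so \(d_j(f_l)\to0\) for every null sequence \((f_l)\) and every \(j\). By Lemma \ref{lem:dyadic} and dominated convergence, \(\nu(\psi_iC_\phi)=0\). Thus each \(\psi_iC_\phi\) is compact, and so is \(\psi^tC_\phi\) for every \(t\in\ell^1\), where \(\psi^t=\sum_it_i\psi_i\).

Let \(a_i=r_{n_i+i}\). Then \(\abs{\phi(a_i)}\to1\), and so \(L(\phi(a_i))\to\infty\). A computation gives \(\abs{\psi_i'(r_{n_i+1})}=\frac4{27}2^{n_i}/w_{n_i}\), whence \(\gamma(\psi_i,r_{n_i+1})\gtrsim1/w_{n_i}\). By \eqref{eq:mono},
\[
w(a_i)^2\gamma(\psi_i,a_i)^2\gtrsim2^{-i}\frac{w_{n_i+i}^2}{w_{n_i}^2}=\frac{\eta_{n_i}}{\eta_{n_i+i}}\ge\frac12.
\]
So the continuous seminorms \(t\mapsto L(\phi(a_i))w(a_i)\gamma(\psi^t,a_i)\) on \(\ell^1\) are not uniformly bounded on the unit ball. By the uniform boundedness principle they are unbounded at some \(t\). For \(\psi=\psi^t\), the operator \(W\) is compact and \(\limsup_i\beta(a_i)=\infty\).
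\end{ex}

\begin{ex}[A weakly compact operator that is not compact]\label{ex:crit}
Let \(w(z)=v(z)=(1-\abs z)^{-1/2}\), and put
\[
S(z)=\exp\Big(-\frac{1+z}{1-z}\Big),\qquad\psi(z)=(1-z)^{3/4},\qquad\phi(z)=1-\tfrac1{10}(1-z)^{1/2}e^{S(z)/4}.
\]
Since \(\frac\pi4+\frac14<\frac\pi3\), the range of \(\phi\) lies in the convex sector
\[
\Gamma=\{z:0<\abs{1-z}<\tfrac12,\ \abs{\arg(1-z)}<\tfrac\pi3\},
\]
on which \(1-\abs z^2\ge\frac12\abs{1-z}\). Hence \(\phi\) is a self-map of \(\D\), and
\begin{equation}\label{eq:phi}
1-\abs\phi\asymp\abs{1-\phi}\asymp\abs{1-z}^{1/2},\qquad\frac{\phi'}{1-\phi}=\frac1{2(1-z)}-\frac{S'}4.
\end{equation}

We first check that \(\psi\) and \(F=(1-z)S\) belong to \(\BMOA_v\). By \eqref{eq:LP} and H\"older's inequality with exponents \(3\) and \(\frac32\),
\[
v(a)^2\gamma(\psi,a)^2\lesssim\int_\D\abs{1-z}^{-1/2}\abs{z-a}^{-1}\,dA(z)\lesssim1.
\]
Next, \(F-F(a)=(a-z)S+(1-a)(S-S(a))\), and
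\[
\gamma(S,a)^2=1-\abs{S(a)}^2\le2\frac{1-\abs a^2}{\abs{1-a}^2}.
\]
So \eqref{eq:garsia} gives \(\gamma(F,a)\le(1+\sqrt2)(1-\abs a^2)^{1/2}\).

Let \(\mathcal D_1\) be the local Dirichlet space at \(1\) (see \cite{RS}), that is, the Hilbert space of analytic functions with
\[
\norm f_{\mathcal D_1}^2=\abs{f(0)}^2+\int_\D\abs{f'(z)}^2\frac{1-\abs z^2}{\abs{1-z}^2}\,dA(z)<\infty.
\]
Letting \(a\to1\) in \eqref{eq:LP} and using Fatou's lemma, we see that \(\BMOA_v\) embeds continuously in \(\mathcal D_1\). Let \(\norm f_{\mathcal D_1}\le1\). Subharmonicity of \(\abs{f'}^2\) on the disk with center \(z\) and radius \(\frac12(1-\abs z)\) gives \(\abs{f'(z)}^2\lesssim\abs{1-z}^2(1-\abs z)^{-3}\). On \(\Gamma\) this reads \(\abs{f'(z)}\lesssim\abs{1-z}^{-1/2}\), and integration along segments from \(\frac34\) shows that \(\abs f\lesssim1\) on \(\Gamma\). By \eqref{eq:phi},
\[
\abs{(Wf)'}\lesssim\abs{\psi'}+\frac{\abs{\psi\phi'}}{\abs{1-\phi}^{1/2}}\lesssim\abs{1-z}^{-1/4}+\abs{1-z}\abs{S'}\lesssim\abs{\psi'}+\abs{F'}.
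\]
By \eqref{eq:LP}, \(W\) maps \(\mathcal D_1\) boundedly into \(\BMOA_v\). As an operator on \(\BMOA_v\), it thus factors through a Hilbert space and is weakly compact.

Now let \(a\to1\) along the horocycle \(1-\abs a^2=\abs{1-a}^2\), on which \(\abs{S'(a)}=2e^{-1}\abs{1-a}^{-2}\). By \eqref{eq:phi}, for \(a\) close to \(1\),
\[
\norm{\phi_a}_{H^2}\ge\abs{\phi_a'(0)}=\frac{(1-\abs a^2)\abs{\phi'(a)}}{1-\abs{\phi(a)}^2}\gtrsim1,
\]
and consequently
\[
\alpha(a)\gtrsim\abs{1-a}^{-1}\abs{1-a}^{1/4}\abs{1-a}^{3/4}=1.
\]
So \(A>0\). Here \(L\) is bounded, so Theorem \ref{thm:ess} and Lemma \ref{lem:nu} show that \(W\) is not compact.
\end{ex}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Boundedness and \eqref{eq:norm} are Theorem \ref{thm:bdd}. Since \(\nu_2(W)\le\nu(W)\), Theorem \ref{thm:ess} shows that \(A+B\), \(A'+B\) and \(A''+B\) are all comparable to \(\nu(W)\). By Lemma \ref{lem:nu} they are comparable to \(\norm W_e\). The assertion about \(\beta_1\) follows from Proposition \ref{prop:betas}.
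\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If \(v\) is unbounded, then \(\nu(W)=\nu_2(W)\) by Lemma \ref{lem:basic}(d). If \(v\) is bounded, then \eqref{H} holds, and \(\nu(W)\lesssim\nu_2(W)\) by Theorem \ref{thm:ess}. In either case Lemmas \ref{lem:nu} and \ref{lem:hump} give
\[
\norm W_e\asymp\nu_2(W)\le\norm{W-S}
\]
for every \(c_0\)-singular \(S\), and for every \(\ell^\infty\)-singular \(S\) if \(X=\BMOA_v\).

Each of the classes (2)--(7) contains the compact operators and consists of \(c_0\)-singular operators. The classes (9) and (10) contain the compact operators and consist of \(\ell^\infty\)-singular operators. This proves the distance estimates, and with them the equivalence of these properties to (1). Finally, (8) is a restatement of \(\nu_2(W)=0\).
\end{proof}

For unbounded \(v\), this proof uses only that \(W\) is bounded and \(\tau_0\)-continuous. In that case Theorem \ref{thm:B} therefore holds for every such operator, for example for every bounded finite sum of weighted composition operators.

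Under the assumptions of Theorem \ref{thm:B} with \(X=\BMOA_v\), we also obtain that \(W(\BMOA_v)\subset\VMOA_w\) if and only if \(W\) is compact and \(\psi,\psi\phi\in\VMOA_w\). One direction follows from (10), since \(\VMOA_w\) is separable. The other follows from Corollary \ref{cor:VMOA}, since \(WK_n\to W\) for compact \(W\) by Lemma \ref{lem:nu}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Parts (a), (c) and (d) are Examples \ref{ex:H}, \ref{ex:crit} and \ref{ex:conj}. For (b), take \(\phi=0\) and let \(\psi=h\) be as in Lemma \ref{lem:h}. Then \(\alpha=0\) and \(\beta_1\) is bounded, but \(W1=h\notin\BMOA_w\).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:adm} and \ref{cor:comp}]
Passing to a comparable weight does not affect the statements, and a subcritical weight is not critical. So Corollary \ref{cor:adm} follows from Theorems \ref{thm:A} and \ref{thm:B} and the remark after Proposition \ref{prop:reduce}. Corollary \ref{cor:comp} follows from Theorem \ref{thm:A} with \(\psi=1\), Example \ref{ex:lip} and Proposition \ref{prop:reduce}.
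\end{proof}

The five conjectures in \cite[Section 7]{N} can now be decided.

\begin{enumerate}
\item Conjecture 1 proposes that \(\BMOA_v\) coincides with the space defined by weighted mean oscillation over arcs, with no growth restriction on \(v\). This is false. For \(v(r)=(1-r)^{-3/4}\) the latter space contains the function \(z\), whereas \(\BMOA_v=\C\) by Proposition \ref{prop:reduce}.
\item Conjecture 2 asserts that for some increasing radial weight, \(\BMOA_v\) is not invariant under the automorphisms of \(\D\). This is false by Corollary \ref{cor:comp}.
\item Conjecture 3 holds as stated for an admissible \(v\) if and only if \(\BMOA_v\not\subset H^\infty\). Corollary \ref{cor:adm} gives the correct statement in the other case.
\item Conjecture 4, that polynomial self-maps induce bounded composition operators, is true by Corollary \ref{cor:comp}.
\item Conjecture 5 compares the suprema, and the upper limits, of \(L(\phi(a))\gamma(\psi,a,p)\) for \(p=2\) and \(p=1\), where \(\psi\in\BMOA_v\). It is true by Proposition \ref{prop:betas} with \(w=1\), and the constants do not depend on the symbols. The choice \(w=v\) gives the version with the additional factor \(v(a)\).
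\end{enumerate}

Two questions are not answered here. When \eqref{H} fails and \(\psi\) is not constant, Theorem \ref{thm:C} rules out the criteria based on \(\beta\) and \(\beta_1\), and we have no substitute for them. We have also not decided whether Theorem \ref{thm:B} extends to operators from unweighted \(\BMOA\) into \(\BMOA_w\) with \(w\) not subcritical.

\end{document}
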